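\documentclass{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\K{\mathbb{K}}
\def\<{\langle}
\def\>{\rangle}
\def\ssm{\smallsetminus}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Complete and Co-hopfian Embeddings of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countable group $G$ embeds in a 2-generator group $G^*$ such that each endomorphism of $G^*$ is inner or has image conjugate into $G$. The embedding creates no new finite subgroups, and it preserves finite presentability and finite classifying spaces in every dimension $d\ge 2$. We deduce that a finitely presented group embeds in a finitely presented group that is complete, hopfian and co-hopfian if and only if it does not contain every finitely presented group. We also characterise the finitely presented groups that embed in a finitely presented group whose non-trivial endomorphisms are all inner.
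\end{abstract}

\maketitle

\section*{Introduction}

Miller and Schupp \cite{MS} showed in 1971 that each countable group $G$ is a subgroup of a 2-generator group that is hopfian and complete. Their group is finitely presented if $G$ is, and co-hopfian if $G$ omits a suitable order of torsion, but it always has torsion. Bridson and Short \cite{BS} used hyperbolic 3-manifolds to construct a finitely generated, hopfian, complete overgroup with no new finite subgroups. Their construction preserves finite presentability and the existence of a finite classifying space of dimension $d\ge3$.

More is known if one gives up finite presentability. Building on work of Ol'shanskii, Obraztsov and Minasyan, Fournier-Facio \cite{FF} embeds every countable group in a finitely generated group that is simple, complete and co-hopfian, and Fournier-Facio and Sun \cite{FFS} give embeddings into finitely generated simple groups that preserve dimension. For finitely presented groups there is an obstruction, recorded in \cite[Remark 2.2]{FF}: a group that contains every finitely presented group lies in no finitely presented co-hopfian group. We shall prove that this is the only obstruction. The first step is to strengthen the theorem of Bridson and Short.

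\begin{thmA}\label{A}
Every countable group $G$ embeds as a malnormal subgroup in a 2-generator group $G^*$ such that
\begin{enumerate}
\item $G^*$ is hopfian and complete, and each endomorphism of $G^*$ is either an inner automorphism or has image in a conjugate of $G$;
\item each finite subgroup of $G^*$ is conjugate into $G$;
\item any classifying space for $G$ can be enlarged to one for $G^*$ by adding cells of dimension at most $2$, and finitely many suffice if $G$ is finitely generated.
\end{enumerate}
\end{thmA}

Thus finite presentability, type $\mathrm F_k$, and finite classifying spaces of dimension $d\ge2$ are all preserved. The range of dimensions is optimal, since a non-trivial free group is not complete.

\begin{thmA}\label{B}
For a finitely presented group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ embeds in a finitely presented co-hopfian group;
\item $G$ embeds as a malnormal subgroup in a finitely presented 2-generator group $\Gamma$ that is complete, hopfian and co-hopfian;
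\item some finitely presented group $P$ does not embed in $G$.
\end{enumerate}
If $P$ is torsion-free, one can arrange that each finite subgroup of $\Gamma$ is conjugate into $G$.
\end{thmA}

Call a group {\em rigid} if each of its endomorphisms is trivial or an inner automorphism. A rigid group with trivial centre is complete, hopfian and co-hopfian.

\begin{thmA}\label{C}
For a finitely presented group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ embeds in a finitely presented rigid group;
\item $G$ embeds as a malnormal subgroup in a finitely presented 2-generator rigid group $\Gamma$ with trivial centre;
\item some non-trivial finitely presented group $P$ has no non-trivial homomorphism to $G$.
\end{enumerate}
If $P$ is torsion-free, one can arrange that each finite subgroup of $\Gamma$ is conjugate into $G$.
\end{thmA}

The proofs show that both equivalences also hold within the class of torsion-free groups. The criterion in Theorem \ref{C} is strictly stronger than that in Theorem \ref{B} (Proposition \ref{differ}). For groups with a finite classifying space there is no obstruction at all.

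\begin{thmA}\label{D}
A group $G$ with a finite classifying space of dimension $d\ge2$ embeds as a malnormal subgroup in a 2-generator rigid group with trivial centre that has a finite classifying space of dimension $d+1$. If $G$ has solvable word problem, then $d+1$ can be replaced by $d$.
\end{thmA}

To prove Theorem \ref{A} we follow Miller and Schupp in taking a small cancellation quotient of a free product. They keep track of their generators by means of torsion, and a variant outlined at the end of \cite{BS} uses centralisers. Our generators $a$ and $b$ are instead conjugate to their squares. This forces their images under any endomorphism into conjugates of the factors, and a single relator then determines those images.

For the other theorems we apply Theorem \ref{A} to a free product of groups, none of which can accommodate all the others. This device is used in \cite{FF}, where the second factor is found by counting. No counting argument is available among finitely presented groups, so we use the arithmetical hierarchy, together with a form of Higman's embedding theorem in which we retain control of certain subgroups.

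\section{Preliminaries}

A group is {\em hopfian} if its surjective endomorphisms are automorphisms, {\em co-hopfian} if its injective endomorphisms are automorphisms, and {\em complete} if its centre and outer automorphism group are trivial. A subgroup $H<G$ is {\em malnormal} if $H\cap gHg^{-1}=1$ for all $g\in G\ssm H$. A group has property FA if each of its actions on a tree, without inversions, has a fixed vertex. Finite groups have FA, and FA passes to quotients. A presentation is {\em recursive} if its relators are recursively enumerable (r.e.); we allow countably many generators.

We use three standard facts about graphs of groups \cite{Serre}. A subgroup with FA is conjugate into a vertex group; in particular it is trivial if the vertex groups are free. A malnormal subgroup of a vertex group remains malnormal in the whole group if its conjugates in the vertex group meet the incident edge groups trivially. Finally, a classifying space for an HNN extension along a free group is obtained from one for the base by adding a 1-cell, and a 2-cell for each free generator.

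\subsection*{Preparing $G$}

We begin with the Higman--Neumann--Neumann embedding. If $C$ is generated by $g_0,g_1,\dots$, let
$$
\widehat C=\<C\ast F(x,y),\,t\mid t^{-1}(y^{-i}xy^i)t=g_i\,x^{-i}yx^i\ \ (i\ge0)\>.
$$
The retraction onto $F(x,y)$ shows that the two families of elements in these relations are free bases for the subgroups that they generate, and that these subgroups meet the conjugates of $C$ trivially. The facts above now give:

\begin{lemma}\label{hnn}
The group $\widehat C$ is generated by $x,y,t$ and contains $C$ as a malnormal subgroup. Its subgroups with {\rm FA} are conjugate into $C$, and a classifying space for it is obtained from one for $C$ by adding cells of dimension at most $2$. From a recursive presentation of $C$ one can compute a recursive presentation of $\widehat C$ on $x,y,t$, and words representing the $g_i$.
\end{lemma}

Throughout, $B=\<b,\beta\mid \beta^{-1}b\beta=b^2\>$. This group is solvable and has a finite 2-dimensional classifying space.

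\begin{lemma}\label{prep}
Let $G$ be countable and let $\Omega\subset G\ssm\{1\}$. Then $G$ is a malnormal subgroup of a finitely generated group $A$ such that
\begin{enumerate}
\item some $a\in A$ of infinite order is conjugate to $a^2$ and lies in the normal closure of each $\omega\in\Omega$;
\item each subgroup of $A$ that is finite, or is perfect with {\rm FA}, is conjugate into $G$;
\item a classifying space for $A$ is obtained from any one for $G$ by adding cells of dimension at most $2$, finitely many if $G$ is finitely generated and $\Omega$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B'$ be a copy of $B$, with $a$ corresponding to $b$, and let $A_0=G\ast\<x\>\ast B'$. For $\omega\in\Omega$, the commutator $[\omega,x]$ has infinite order, and both $\<[\omega,x]\>$ and $\<a\>$ meet the conjugates of $G$ trivially. Form $A_1$ by adding, for each $\omega$, a stable letter that conjugates $[\omega,x]$ to $a$. Put $A=A_1$ if $G$ is finitely generated and $\Omega$ is finite, and $A=\widehat{A_1}$ otherwise. Malnormality, (1) and (3) follow from the facts above. A subgroup with FA is conjugate into $G$, $\<x\>$ or $B'$. The last two groups are torsion-free and solvable, which gives (2).
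\end{proof}

\subsection*{Solvable groups that detect dimension}

\begin{lemma}\label{Dn}
For each $n\ge2$ there is a solvable group $D_n$ with a finite classifying space of dimension $n+1$, and a non-trivial element $v_n\in D_n$ that is killed by every homomorphism from $D_n$ to a group of cohomological dimension at most $n$.
\end{lemma}

\begin{proof}
The polynomial $X^n-X-1$ is irreducible \cite{Selmer} and has a real root $\xi>1$, which is a unit in $\Z[\xi]\cong\Z^n$. Let $D_n=\Z[\xi]\rtimes\<\xi\>$. This is the fundamental group of an $n$-torus bundle over the circle, so it has cohomological dimension $n+1$, and any homomorphism as in the statement has non-trivial kernel. As $\Z[\xi]$ is its own centraliser, the kernel meets it in a non-zero ideal, which has finite index. The target is torsion-free, so the kernel contains $\Z[\xi]$. Take $v_n$ to be any non-zero element of $\Z[\xi]$.
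\end{proof}

\section{The main argument}

Fix $G$ and $\Omega$, and let $A$ and $a$ be as in Lemma \ref{prep}. Choose $\alpha_3,\dots,\alpha_m\in A\ssm\{a^{-1}\}$ that together with $a$ generate $A$. We regard elements of $A\ast B$ as words in normal form, whose {\em letters} are non-trivial elements taken alternately from the two factors, and we write $|w|$ for the number of letters. For $1\le i\le m$, let $J_i=200(i+1)$ and
$$
W_i=\prod_{j=200i+1}^{J_i}(ab)^j\,ab^{-1},
$$
with $j$ increasing from left to right. Put
$$
r_1=W_1,\qquad r_2=W_2\beta,\qquad r_i=\alpha_iW_i\quad(3\le i\le m).
$$
Thus $r_i$ differs from $W_i$ in at most one letter, the first or the last, and $|r_i|=|W_i|>200J_i$. Let $N$ be the normal closure of the $r_i$ and define
$$
G^*=(A\ast B)/N.
$$

\begin{lemma}\label{pieces}
If a word $u$ occurs in two different positions among the cyclic words $r_1^{\pm1},\dots,r_m^{\pm1}$, one of them in $r_i^{\pm1}$, then $|u|\le12J_i+11$.
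\end{lemma}

\begin{proof}
Delete from $u$ the letters that are altered in either occurrence. There are at most two of these, so at most three subwords remain. Each such subword $u'$ occurs in different positions of cyclic words $W_i^{\eta}$ and $W_k^{\eta'}$, where $\eta,\eta'=\pm1$. If $\eta\ne\eta'$, then $u'$ has no letter from $A$, since $a\neq a^{-1}$. If $\eta=\eta'$, then $u'$ contains $b^{-\eta}$ at most once, because the number $2j+1$ of letters between successive occurrences of $b^{-\eta}$ determines both the word and the position. In either case $|u'|\le4J_i+3$.
\end{proof}

Consider the symmetrised set generated by the $r_i$, in the sense of \cite[V.9]{LS}. A member of it is determined by its first letter and the position of its second letter. So deleting the first and last letters of a piece leaves either the empty word or a word as in Lemma \ref{pieces}. Since $12J_i+13<|r_i|/12$, the condition $C'(1/12)$ holds. By Greendlinger's lemma for free products \cite[V.9.3, V.9.4]{LS}, the groups $A$ and $B$ embed in $G^*$, and
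\begin{itemize}
\item[(S0)] each non-trivial element of $N$ has a subword $s$ that is also a subword of a cyclic permutation of some $r_i^\eta$, with $\eta=\pm1$ and $|s|>\frac34|r_i|$.
\end{itemize}
Any such $s$ has two further properties:
\begin{itemize}
\item[(S1)] all but at most one of its letters from $A$ are equal to $a^\eta$;
\item[(S2)] it contains $\sigma_j^\eta$ for some $j>200$, where $\sigma_j=b^{-1}(ab)^jab^{-1}(ab)^{j+1}ab^{-1}$.
\end{itemize}
The first is clear. For the second, discard from $s$ the first and last letters of $r_i^\eta$, if they are present. One of the at most two remaining parts is a subword of $W_i^\eta$ of length greater than $70J_i$, so it contains three successive occurrences of $b^{-\eta}$.

\begin{lemma}\label{short}
Let $V,V'\in\{A,B\}$, and let $\gamma\in A\ast B$ be shortest among the elements that map into a given double coset $VgV'\subset G^*$. Suppose that $\gamma\ne1$ or $V\ne V'$. If $k\ge1$, $x_l\in V\ssm\{1\}$ and $y_l\in V'\ssm\{1\}$, then
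$$
w=x_1\,\gamma y_1\gamma^{-1}\,x_2\,\gamma y_2\gamma^{-1}\cdots x_k\,\gamma y_k\gamma^{-1}
$$
is in normal form as written. If $w\in N$, then $|\gamma|\le1$.
\end{lemma}

\begin{proof}
By minimality, $\gamma$ neither begins in $V$ nor ends in $V'$, which proves the first assertion. Also, $\gamma$ does not contain more than half of a cyclic permutation of any $r_i^{\pm1}$.

Suppose that $w\in N$ and take $s$ as in (S0). By (S1), $s$ cannot contain two disjoint pairs of mutually inverse letters from $A$. If $|\gamma|\ge4$, then the four letters before and the four letters after any $x_l$ or $y_l$ supply two such pairs. Hence $x_l$ and $y_l$ can occur in $s$ only among its first four or last four letters. It follows that $\gamma^{\pm1}$ contains a subword of $s$ of length $|s|-8>|r_i|/2$, a contradiction. If $|\gamma|$ is $2$ or $3$, then $\gamma$ has a letter from $A$, and $s$ is long enough to contain two copies of $\gamma$ and two of $\gamma^{-1}$. This again gives two such pairs.
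\end{proof}

By (S0), $N$ contains no non-trivial word of length at most $4$. So the case $k=1$ yields:

\begin{corollary}\label{maln}
$A$ and $B$ are malnormal in $G^*$, and each conjugate of $A$ meets $B$ trivially.
\end{corollary}

\begin{proposition}\label{geom}
\begin{enumerate}
\item Joining classifying spaces for $A$ and $B$ by an edge, and attaching 2-cells along $r_1,\dots,r_m$, gives a classifying space for $G^*$.
\item Each finite subgroup of $G^*$ is conjugate into $A$ or $B$.
\item Each element of $G^*$ that is conjugate to its square is conjugate into $A$ or $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take the universal cover of the space described. The preimages of the two classifying spaces have contractible components, because $A$ and $B$ embed in $G^*$. Collapsing each component to a point gives a homotopy equivalent, simply connected 2-complex $X$ (compare \cite{MaS}). Its vertices are the cosets $gA$ and $gB$, and there is an edge labelled $g$ from $gA$ to $gB$ for each $g\in G^*$. The group $G^*$ permutes the edges and the 2-cells freely.

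When an immersed edge path passes from the edge $g$ to the edge $g'$, we read the letter $g^{-1}g'$. The boundary of a 2-cell then reads one of the cyclic words $r_i$, and has $|r_i|$ edges. Suppose that a path with at least two edges runs along the boundaries of 2-cells in two different ways. The word that it reads must occur in two different positions, since a 2-cell is determined by one of its edges and the position of that edge in the relator. By Lemma \ref{pieces}, $X$ satisfies $C'(1/6)$. So $X$ admits no reduced spherical diagram, and is therefore aspherical \cite{Gersten}. Hence $X$ is contractible.

(2) The action on $X$ is free away from the vertices. As $X$ is contractible and finite-dimensional, each element of prime order fixes a vertex, and this vertex is unique by Corollary \ref{maln}. Thus each non-trivial element of a finite subgroup $E\ne1$ fixes exactly one vertex. Summing over the $E$-orbits of vertices $v$ with non-trivial stabiliser $E_v$, we get
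$$
|E|-1=\sum|E|\,\bigl(1-1/|E_v|\bigr).
$$
Each term is at least $|E|/2$. So there is only one term, and $E_v=E$.

(3) By (S0), a non-trivial element of $N$ can be shortened by one application of a relator. So the relative Dehn function is linear, and $G^*$ is hyperbolic relative to $\{A,B\}$ in the sense of \cite{Osin}. By \cite[Corollary 4.21]{Osin}, if $g$ has infinite order and is not conjugate into $A$ or $B$, then $g^k$ is conjugate to $g^l$ only when $k=\pm l$. Elements of finite order are covered by (2).
\end{proof}

\begin{lemma}\label{FA}
$G^*$ is generated by $a$ and $b$, is perfect, and has {\rm FA}. It is the normal closure of each $\omega\in\Omega$.
\end{lemma}

\begin{proof}
The relators express $\beta$ and the $\alpha_i$ in terms of $a$ and $b$. These two elements are conjugate to their squares, so they die in the abelianisation. Killing $\omega$ kills $a$ and leaves a group that is cyclic and perfect, hence trivial.

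In an action on a tree, $a$ and $b$ have translation length zero, again because they are conjugate to their squares. Suppose that their fixed sets are disjoint, and let $I$ be the shortest arc joining them. Then $a^{\pm1}$ moves the edge at one end of $I$, and $b^{\pm1}$ moves the edge at the other. So the translates of $I$ by the successive prefixes of $W_1$ form a path without backtracking. This contradicts $W_1=1$.
\end{proof}

\begin{theorem}\label{endo}
Each endomorphism $\phi$ of $G^*$ is an inner automorphism or has image in a conjugate of $G$.
\end{theorem}

\begin{proof}
Let $x=\phi(a)$ and $y=\phi(b)$. If either is trivial, then the image of $\phi$ is cyclic and perfect, hence trivial. Otherwise, by Proposition \ref{geom}(3), we may compose $\phi$ with an inner automorphism to arrange that $x\in V$ and $y=\gamma y_0\gamma^{-1}$, where $y_0\in V'$, $V,V'\in\{A,B\}$, and $\gamma$ is shortest for its double coset. If $\gamma=1$ and $V=V'$, then $\phi(G^*)$ is a perfect subgroup of $V$ with FA. It is trivial if $V=B$, and conjugate into $G$ if $V=A$, by Lemma \ref{prep}(2).

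In the remaining case, let $w\in N$ be the word obtained from $W_1$ by substituting $x$ for $a$ and $\gamma y_0^{\pm1}\gamma^{-1}$ for $b^{\pm1}$. Lemma \ref{short} gives $|\gamma|\le1$, and by (S2), $w$ contains some $\sigma_j^\eta$.

If $|\gamma|=1$, then the letters of $w$ from the factor containing $\gamma$ are alternately $\gamma$ and $\gamma^{-1}$. But $\sigma_j^\eta$ has two successive letters from $A$ equal to $a^\eta$, and two successive letters from $B$ equal to $b^\eta$. This is impossible, as $a$ and $b$ have infinite order.

So $\gamma=1$ and $V\ne V'$. The letters of $w$ from $V$ are all equal to $x$, whereas $\sigma_j^\eta$ contains both $b$ and $b^{-1}$. Therefore $V=A$, $x=a^\eta$ and $y=b^{\pm1}$. Two successive letters of $w$ from $B$ are never both $y^{-1}$, so $y=b^\eta$. Finally, the gaps between successive occurrences of $y^{-1}$ in $w$ increase from left to right, while the gaps between the occurrences of $b$ in $\sigma_j^{-1}$ decrease. Hence $\eta=1$, and $\phi$ fixes both $a$ and $b$.
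\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\Omega=\emptyset$. By Lemma \ref{prep} and Corollary \ref{maln}, $G$ is a proper malnormal subgroup of $G^*$. So Theorem \ref{endo} shows that each surjective endomorphism is inner. A central element normalises $A$ and $B$, so it lies in $A\cap B=1$. Items (2) and (3) follow from Lemma \ref{prep} and Proposition \ref{geom}.
\end{proof}

This proof applies for any $\Omega$, provided that $\Omega$ is finite when we want to add only finitely many cells. We write $G^*_\Omega$ when $\Omega$ needs to be displayed. Since this group has FA, we obtain the form of the result that we shall use.

\begin{corollary}\label{use}
Let $\Gamma=(G_1\ast\dots\ast G_k)^*_\Omega$, with the $G_i$ countable. Each $G_i$ is malnormal in $\Gamma$. Each finite subgroup of $\Gamma$, and the image of each endomorphism that is not inner, is conjugate into some $G_i$. A homomorphism defined on $\Gamma$ is trivial if it has solvable image or kills an element of $\Omega$.
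\end{corollary}

\section{A test group and Higman's embedding theorem}

If $F$ is a finitely generated free group and $S<F$ has free basis $s_1,s_2,\dots$, put
$$
E(F,S)=\<F,t\mid t^{-1}s_it=s_i\ \ (i\ge1)\>.
$$
This presentation is aspherical. Sapir \cite[Theorem 1.1]{Sapir} proved that a finitely generated group with a recursive aspherical presentation embeds in a group with a finite aspherical presentation. (An r.e.\ set of relators can be made decidable without changing the homotopy type: add a generator $z$ and the relator $z$, and multiply the $i$-th relator by $z^i$.) Thus we have:

\begin{lemma}\label{sapir}
If the sequence $(s_i)$ is computable, then $E(F,S)$ embeds in a group with a finite 2-dimensional classifying space.
\end{lemma}

Let $\K\subset\N$ be the halting set, consisting of those $n$ that belong to the $n$-th r.e.\ set. Every r.e.\ set is many-one reducible to $\K$, and the complement of $\K$ is not r.e. Our reference for recursion theory is \cite{Soare}.

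\begin{lemma}\label{Y}
There is a perfect group $Y$ with {\rm FA} and a finite 3-dimensional classifying space such that
\begin{enumerate}
\item each homomorphism from $Y$ to a group of cohomological dimension at most $2$ is trivial;
\item there is a computable sequence of words $w_n$ in the generators of $Y$, with $w_n=1$ in $Y$ if and only if $n\in\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\<y^{-n}xy^n: n\in\K\><F(x,y)$. By Britton's lemma, the word $w_n=[t,y^{-n}xy^n]$ is trivial in $E(F(x,y),S)$ exactly when $n\in\K$. Embed this group in a group $K_0$ as in Lemma \ref{sapir}, and put $Y=(K_0\ast D_2)^*_{\{v_2\}}$. Item (1) follows from Lemma \ref{Dn} and Corollary \ref{use}.
\end{proof}

We fix $Y$ and $(w_n)$ for the rest of the paper. The next proof is Higman's rope trick \cite{Higman}, \cite[IV.7]{LS}, with Sapir's group as the auxiliary group.

\begin{proposition}\label{rope}
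Each recursively presented group $C$ embeds in a finitely presented group $H$ such that every homomorphism $Y\to H$ has image in a conjugate of $C$. If $C$ is torsion-free, then so is $H$.
\end{proposition}

\begin{proof}
By Lemma \ref{hnn} we may replace $C$ by $\widehat C$. So assume that $C=\<X\mid\rho_1,\rho_2,\dots\>$, with $X$ finite and $(\rho_i)$ computable. Let $F$ be free on $X\sqcup\{y,z\}$ and let $s_i=\rho_i\,y^{-i}zy^i$. Killing $X$, we see that the $s_i$ freely generate a subgroup $S$. Embed $E(F,S)$ in a group $K$ as in Lemma \ref{sapir}.

By Britton's lemma, the subgroup $L=\<F,t^{-1}Ft\>$ of $K$ is the amalgam of $F$ and $t^{-1}Ft$ along $S$. So there is a homomorphism $\psi:L\to C$ that is the natural map on $X$ and kills $y$, $z$ and $t^{-1}Ft$. Form the HNN extension
$$
H=\<K\times C,\,\tau\mid\tau^{-1}(l,1)\tau=(l,\psi(l))\ \ (l\in L)\>.
$$
To present $H$, write $\overline X$ for the generators of $C$. Take a finite presentation of $K$, relations making its generators commute with $\overline X$, the displayed relations for the generators of $F$ and their conjugates by $t$, and the relators $\rho_i(\overline X)$. The relations of the first three types are finite in number, and they imply that
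$$
\tau^{-1}s_i\tau=s_i\,\rho_i(\overline X),\qquad \tau^{-1}(t^{-1}s_it)\tau=t^{-1}s_it,\qquad t^{-1}s_it=s_i.
$$
Hence the $\rho_i(\overline X)$ are redundant, and $H$ is finitely presented.

As $Y$ has FA, its image under a homomorphism to $H$ is conjugate into $K\times C$, and the projection to $K$ is trivial by Lemma \ref{Y}(1). The last assertion holds because $K$ is torsion-free.
\end{proof}

We also need quotients into which $Y$ does not embed. Let $P$ be a finitely presented group and let $T$ be an r.e.\ set of words in the generators of $Y$. Define normal subgroups $1=N_0\le N_1\le\cdots$ of $P$ as follows: $N_{k+1}/N_k$ is the normal closure of the elements $f(w)$, where $w\in T$ and $f$ runs over the homomorphisms $Y\to P/N_k$. Put $P[T]=P/\bigcup N_k$.

If $P$ is torsion-free, we may instead use the {\em torsion-free variant}, in which $N_{k+1}$ is also required to contain each element that has a positive power in $N_k$ (compare \cite{Chiodo}). The quotient $P[T]$ is then torsion-free.

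\begin{lemma}\label{quot}
In either variant, a recursive presentation of $P[T]$ on the generators of $P$ can be computed from a finite presentation of $P$ and an enumeration of $T$. Every homomorphism $Y\to P[T]$ kills $T$. If all the words in $T$ are trivial in $Y$, then $P[T]=P$; otherwise $Y$ does not embed in $P[T]$.
\end{lemma}

\begin{proof}
Since $Y$ is finitely presented, the tuples that define homomorphisms to $P/N_k$ can be enumerated from an enumeration of $N_k$. For the same reason, each homomorphism $Y\to P[T]$ factors through some $P/N_k$. The assertions follow.
\end{proof}

\section{The proofs of Theorems \ref{B}, \ref{C} and \ref{D}}

The next proposition replaces the counting argument of \cite{FF}. That embeddability of finitely presented groups is a $\Sigma^0_3$ property was noted by Chiodo \cite{Chiodo}. Andrews and Ho \cite{AH} use $\Sigma_3^0$ index sets to study a different notion of universality for groups, and Theorem \ref{B} has an analogue for r.e.\ equivalence relations in the work of Andrews and Sorbi \cite{AS} on self-full relations.

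\begin{proposition}\label{avoid}
Let $G$ and $P$ be finitely presented, and suppose that $P$ does not embed in $G$. Then there is a finitely presented group $H$ such that $H$ does not embed in $G$ and $Y$ does not embed in $H$. If $P$ is torsion-free, then $H$ can be taken torsion-free.
\end{proposition}

\begin{proof}
Choose a $\Sigma^0_3$ set $\Lambda\subset\N$ whose complement is not $\Sigma^0_3$. There is a computable function $h$ such that
$$
n\in\Lambda\iff\exists e\ \forall m\ \ h(n,e,m)\in\K.
$$
Let $T_{n,e}=\{w_{h(n,e,m)}:m\in\N\}$, and let $C_n$ be the free product of the groups $P[T_{n,e}]$ over all $e\in\N$. We use the torsion-free variant if $P$ is torsion-free. Lemma \ref{quot} gives a dichotomy. If $n\in\Lambda$, then one of the free factors is $P$. If $n\notin\Lambda$, then $Y$ embeds in none of the factors, and hence, as it has FA, it does not embed in $C_n$ or in $\widehat{C_n}$.

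Let $\Delta$ be the set of $n$ for which $\widehat{C_n}$ embeds in $G$. Then $n\in\Delta$ if and only if there exist $g_1,g_2,g_3\in G$ such that, for every word $u$ in three letters,
$$
u(x,y,t)=1\text{ in }\widehat{C_n}\iff u(g_1,g_2,g_3)=1\text{ in }G.
$$
Both sides are r.e.\ conditions, uniformly in all the variables. So the statement beginning ``for every word'' is $\Pi^0_2$, and $\Delta$ is $\Sigma^0_3$.

Since $P$ does not embed in $G$, the sets $\Delta$ and $\Lambda$ are disjoint. By the choice of $\Lambda$, they are not complementary. Choose $n\notin\Delta\cup\Lambda$, and obtain $H$ by applying Proposition \ref{rope} to $\widehat{C_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly (2) implies (1). If $G$ lies in a finitely presented co-hopfian group $E$, then $E\times\Z$ does not embed in $E$, so (1) implies (3). Assume (3), take $H$ from Proposition \ref{avoid}, and let
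$$
\Gamma=(G\ast H\ast Y\ast\Z^4)^*.
$$
By Theorem \ref{A}, this is a finitely presented, complete, hopfian, 2-generator group. It does not embed in $G$ because it contains $H$, nor in $H$ because it contains $Y$. It does not embed in the 3-dimensional group $Y$ because it contains $\Z^4$, nor in $\Z^4$ because it is non-abelian. By Corollary \ref{use}, each injective endomorphism of $\Gamma$ is therefore inner. The same corollary gives the assertions about malnormality and finite subgroups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Again (2) implies (1). Suppose that $G$ lies in a finitely presented rigid group $E$. In proving (3) we may assume that $E\ne1$. Choose $g\in E\ssm\{1\}$ and let $P=(E\times E)^*_\Omega$, with $\Omega=\{(g,1),(1,g)\}$. A non-trivial homomorphism $P\to E$ would be non-trivial on both direct factors, so it would map each of them onto $E$. Then $E$ would be abelian, which is impossible as $P$ is perfect. This proves (3).

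Now assume (3). Let $U$ be a finitely presented group that contains every finitely presented group \cite{Higman}. Regard $P$ as a subgroup of $U$ and fix $p\in P\ssm\{1\}$. Let $U_n=U[\{w_n\}]$, and let $C$ be the free product of the $U_n$. By Proposition \ref{rope}, $\widehat C$ embeds in $U$. Composing $U\to U_n$ with the resulting embedding $U_n\to U$, we obtain endomorphisms $\theta_n$ of $U$ whose values on the generators can be computed from $n$. Put
$$
H_n=\<U,t\mid t^{-1}ut=\theta_n(u)\ \ (u\in U)\>.
$$
This group has a finite presentation that can be computed from $n$. It is a semidirect product $L_n\rtimes\Z$, where $L_n$ is the direct limit of the system $U\to U\to\cdots$ in which each map is $\theta_n$.

If $n\in\K$, then $\theta_n$ is injective, so $U$ embeds in $H_n$. Thus the r.e.\ set $\{n:p=1\text{ in }H_n\}$ is disjoint from $\K$. As it cannot be the whole complement of $\K$, we can fix $n$ with $w_n\ne1$ in $Y$ and $p\ne1$ in $H_n$.

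Every homomorphism $Y\to H_n$ kills $w_n$. Indeed, its image lies in $L_n$ because $Y$ is perfect; it factors through a term of the direct system because $Y$ is finitely presented; and the next map in the system kills the image of $w_n$, by Lemma \ref{quot}. Now let
$$
\Gamma=(G\ast H_n\ast Y\ast D_3)^*_\Omega,\qquad\Omega=\{p,w_n,v_3\}.
$$
A homomorphism from $\Gamma$ to $G$ kills $p$, by (3). One to $H_n$ kills $w_n$, one to $Y$ kills $v_3$, and one to $D_3$ has solvable image. By Corollary \ref{use} all of these homomorphisms are trivial, and $\Gamma$ is rigid. The rest of (2) follows from Theorem \ref{A}.

If $P$ is torsion-free, take $U$ to be a torsion-free finitely presented group that contains all torsion-free finitely presented groups \cite[Appendix]{Bel}, \cite{Chiodo}, and use the torsion-free variant of $U_n$. The proof is unchanged. The group $H_n$ is now torsion-free, so each finite subgroup of $\Gamma$ is conjugate into $G$.
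\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The group $(G\ast D_d)^*_{\{v_d\}}$ has a finite classifying space of dimension $d+1$. It is rigid, by Lemma \ref{Dn} and Corollary \ref{use}.

Suppose that $G$ has solvable word problem. Collins and Miller \cite{CM} showed that there is a group $M$ with unsolvable word problem that is obtained from a finitely generated free group by finitely many HNN extensions along finitely generated free subgroups. Thus $M$ has a finite 2-dimensional classifying space, and its subgroups with FA are trivial. The set of words that survive under some homomorphism $M\to G$ is r.e., while the set of words that are non-trivial in $M$ is not. So some $w\in M\ssm\{1\}$ is killed by every homomorphism to $G$. The group $(G\ast M)^*_{\{w\}}$ has no non-trivial homomorphism to $G$ or to $M$, so it is rigid, and it has a finite classifying space of dimension $d$.

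In both cases the remaining assertions follow from Theorem \ref{A} and Corollary \ref{use}.
\end{proof}

\begin{proposition}\label{differ}
There is a finitely presented group that embeds in a finitely presented, complete, hopfian and co-hopfian group, but in no finitely presented rigid group.
\end{proposition}

\begin{proof}
List the finite presentations as $P_1,P_2,\dots$. From $i$ we can compute an index $n(i)$ for the r.e.\ set $I_i=\{n:P_i[\{w_n\}]=1\}$. Put $Q_i=P_i[\{w_{n(i)}\}]$.

If $P_i\ne1$, then $I_i$ is disjoint from $\K$. By the definition of $\K$, we have $n(i)\in\K$ if and only if $n(i)\in I_i$, so $n(i)$ lies in neither set. Hence $Q_i$ is a non-trivial quotient of $P_i$ that does not contain $Y$. If $P_i=1$, then $Q_i=1$. Applying Proposition \ref{rope} to the free product of the $Q_i$, we get a finitely presented group that does not contain $Y$ but does contain a non-trivial quotient of each non-trivial finitely presented group. Now apply Theorems \ref{B} and \ref{C}.
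\end{proof}

\begin{remarks}
(1) In Theorem \ref{C}, if $G$ is of type $\mathrm F_k$ with $2\le k\le\infty$, then one can ask that $\Gamma$ be of type $\mathrm F_k$, in place of the condition on finite subgroups. This uses the recent preprints \cite{BM} (for $k<\infty$) and \cite{OAI} (for $k=\infty$), which provide a group of type $\mathrm F_k$ containing every finitely presented group. Take this group as $U$. The mapping torus of a map realising $\theta_n$ on a classifying space for $U$ is aspherical, since its infinite cyclic cover is a mapping telescope of aspherical spaces. So $H_n$ is of type $\mathrm F_k$, and hence so is $\Gamma$.

\smallskip

(2) Without finiteness conditions, any countable group $G$ embeds in a rigid group with no new finite subgroups and no increase in geometric dimension beyond $2$. The subgroups $S=\<y^{-n}xy^n:n\in I\>$, for $I\subset\N$, give uncountably many distinct marked groups $Z=E(F(x,y),S)$. So some such $Z$ does not embed in $G$. The group $(G\ast Z)^*_{Z\ssm\{1\}}$ then has no non-trivial homomorphism to $G$, and it has none to $Z$ because it has FA.

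\smallskip

(3) Two questions are left open. We do not know whether $d+1$ can be replaced by $d$ in Theorem \ref{D} when the word problem is unsolvable. Nor do we know whether the group $\Gamma$ in Theorem \ref{B} can be taken of type $\mathrm F_k$ whenever $G$ is, for $k\ge3$.
\end{remarks}

\end{document}
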